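\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}\newtheorem{remark}{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\DD}{\mathcal D}
\newcommand{\GG}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\lieg}{\mathfrak g}
\newcommand{\ida}{\mathfrak a}

\title{On Siegel's problem for hypergeometric series in two variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct $E$-functions that are transcendental over the field generated by all $E$-functions obtained by specializing hypergeometric series in two variables. We also give a sequence of integers, defined by a double binomial sum, which is not a finite sum of single hypergeometric sums.
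\end{abstract}

\maketitle

\section{Introduction}

Let $\DD=\CC(z)[\partial]$ be the ring of differential operators with rational coefficients, where $\partial=d/dz$, and put $\theta=z\partial$. An $E$-function is a power series $\sum_n a_nz^n/n!$ with algebraic coefficients, killed by a non-zero element of $\DD$, such that the conjugates of $a_n$ and the common denominator of $a_0,\ldots,a_n$ grow at most exponentially with $n$.

The basic examples are the series ${}_pF_q(\lambda z^{q-p+1})$ with $p\leq q$, rational parameters and $\lambda$ algebraic. Siegel \cite{siegel} asked whether every $E$-function is a polynomial expression in $z$ and such series. The case of equations of order two was treated by Gorelov \cite{gorelov} and by Rivoal and Roques \cite{rr}. Fischler and Rivoal \cite{fr} showed that a positive answer in general would contradict a form of the period conjecture. Fres\'an and Jossen \cite{fj} then gave an unconditional negative answer: they proved that
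\begin{equation}\label{fjseries}
\sum_{n\geq 0}\ \sum_{0\leq k\leq 2n/3}\frac{(1/4)_{n-k}}{(2n-3k)!\,(2k)!}\,z^n
\end{equation}
is transcendental over the algebra generated by the hypergeometric $E$-functions.

The series (\ref{fjseries}) is, however, a specialization $H(\lambda_1z^{d_1},\lambda_2z^{d_2})$ of a hypergeometric series in two variables. By this we mean a series
\begin{equation}\label{horn}
H(x,y)=\sum_{u,v\geq 0}\ \prod_{j}(\alpha_j)_{a_ju+b_jv}^{\pm1}\;x^uy^v
\end{equation}
with any finite number of factors, $\alpha_j\in\CC$ and $a_j,b_j\in\ZZ$. The series of Appell, Humbert, Horn and Kamp\'e de F\'eriet are of this form. So the theorem of Fres\'an and Jossen leaves open whether double series suffice to generate all $E$-functions. In this article we prove that they do not.

We work with the following class, which contains these specializations (Lemma \ref{special}). A sequence $\varphi:\ZZ\to\CC$ is \emph{hypergeometric} if $q(t)\varphi(t+h)=p(t)\varphi(t)$ for all $t\in\ZZ$, for some integer $h\geq1$ and non-zero $p,q\in\CC[t]$. A \emph{term} is a finite product
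$$
T(n,k)=\prod_j\varphi_j(\ell_j(n,k)),\qquad (n,k)\in\ZZ^2,
$$
where the $\varphi_j$ are hypergeometric and the $\ell_j$ are non-zero linear forms with integer coefficients, such that $\sum_k|k^iT(n,k)|<\infty$ for all $n,i\geq0$. We call the sequence $\sum_kT(n,k)$ a \emph{single sum}, and we set
$$
f_T(z)=\sum_{n\geq0}\ \sum_{k\in\ZZ}T(n,k)\frac{z^n}{n!}.
$$
Let $\HH_2$ be the differential field generated over $\CC(z)$ by all the $f_T$ that are $E$-functions.

Let $\xi_a=2\cos(2\pi a/7)$, for $a=1,2,3$, be the roots of $x^3+x^2-2x-1$. The field $K=\QQ(\xi_1)$ is a dense subset of $\RR^3$ by means of its three real embeddings. Our main theorem is the following.

\begin{theorem}\label{main}
There is a dense open subset $\mathcal U\subseteq(\RR^3)^{20}$ such that, for every $(\gamma_1,\ldots,\gamma_{20})\in K^{20}\cap\mathcal U$, the series
$$
g(z)=\sum_{m_1,\ldots,m_{20}\geq0}\ \prod_{i=1}^{20}\frac{(\gamma_iz)^{m_i}}{m_i!\,(m_1+\cdots+m_i+\frac12)^2}
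$$
is an $E$-function which is transcendental over $\HH_2$.
\end{theorem}

The coordinates of $g$ in a basis of $K$ over $\QQ$ are $E$-functions, and they cannot all be algebraic over $\HH_2$. This gives:

\begin{corollary}
There is an $E$-function with rational coefficients which is not an algebraic expression in $z$ and $E$-functions of the form $H(\lambda_1z^{d_1},\lambda_2z^{d_2})$, with $H$ as in (\ref{horn}).
\end{corollary}

The same method shows that, among the multisums of Wilf and Zeilberger \cite{wz} with one free variable, two summations can do more than one.

\begin{theorem}\label{double}
The sequence of integers
$$
a(n)=\sum_{i+j+l=n}\frac{n!}{i!\,j!\,l!}\binom{2i}{i}^2\binom{2j}{j}^2\binom{2l}{l}^2\xi_1^i\,\xi_2^j\,\xi_3^l
$$
is not a finite sum of single sums.
\end{theorem}

\begin{remark}
In both theorems there is no bound on the number of factors of the terms or on the coefficients of their linear forms, and complex parameters are allowed. The set $\mathcal U$ comes from a dimension count, and we do not exhibit a specific point of it. Our argument is limited to two variables: it does not decide whether series in three variables, or in some larger fixed number of variables, generate all $E$-functions.
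\end{remark}

As in \cite{fj}, we find the obstruction in the exponential factors $e^{cz}$ of the formal solutions at infinity, and we use the Lie algebra of a differential Galois group to pass from a polynomial expression to one generator. In one variable the non-zero numbers $c$ are the vertices of a regular polygon. In two variables they come from the Horn uniformization \cite{kapranov} (see also \cite{garoufalidis}), which depends on arbitrarily many integers, and we know of no comparable restriction. We therefore look only at those $c$ for which a \emph{logarithm} appears. The main ingredient is that these $c$ are very special. It is proved by a formal saddle point argument, whose last step is the classical computation for a critical point in one variable \cite{malgrange}.

In section \ref{vs} we write down the recurrences of a term and define its exceptional numbers. In section \ref{crit} we prove that logarithms occur only at zero and at those numbers. Theorem \ref{main} is deduced in section \ref{galois}. Section \ref{examples} illustrates the criterion in two familiar cases, and section \ref{sums} contains the proof of Theorem \ref{double}.

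\section{Double series vs single sums}\label{vs}

Geometric progressions, periodic sequences and indicator functions of half-lines are hypergeometric. So are $t!^{\pm1}$ and $(\alpha)_t^{\pm1}$, if we set them equal to zero where they are undefined. Indeed, a recurrence that fails at finitely many $t$ holds everywhere after multiplication by a suitable polynomial.

\begin{lemma}\label{special}
Let $H$ be as in (\ref{horn}), let $\lambda_1,\lambda_2\in\CC^\times$, and let $d_1,d_2\geq0$ be integers, not both zero. If $d_2=0$, assume that the coefficient of every $x^u$ in $H$ has radius of convergence greater than $|\lambda_2|$, and symmetrically if $d_1=0$. Then $H(\lambda_1z^{d_1},\lambda_2z^{d_2})=f_T$ for some term $T$.
\end{lemma}

\begin{proof}
Put $n=d_1u+d_2v$ and $d=\gcd(d_1,d_2)$, and choose $k$ such that $n/d$ and $k$ form a basis of the integer linear forms in $u,v$. Every such form is then $\ell(n,k)/d$, where $\ell$ has integer coefficients. If $\varphi$ is hypergeometric, so is the sequence equal to $\varphi(t/d)$ when $d\mid t$ and to $0$ otherwise. So we can take as $T$ the product of $n!\,\lambda_1^u\lambda_2^v$, the factors in (\ref{horn}), and the indicator functions of the conditions $u\geq0$, $v\geq0$ and $d\mid n$.
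\end{proof}

Specializations are always understood to satisfy the assumptions of this lemma.

Now fix a term $T$, together with recurrences $q_j(t)\varphi_j(t+h)=p_j(t)\varphi_j(t)$. By iterating them we may use the same $h$ for all $j$, and we take $q_j$ monic. Let $\kappa_j$ be the leading coefficient of $p_j$ and $e_j=(\deg p_j-\deg q_j)/h$. For $\nu=(\nu_1,\nu_2)\in h\ZZ^2$ put
$$
\lambda^\nu=\prod_j\kappa_j^{\ell_j(\nu)/h},
$$
so that $\nu\mapsto\lambda^\nu$ is a homomorphism. For a function $H$ of $(n,k)$ we write $H^\nu(n,k)=H(n+\nu_1,k+\nu_2)$.

\begin{lemma}\label{rec}
For every $\nu\in h\ZZ^2$ there are non-zero $P_\nu,Q_\nu\in\CC[n,k]$ such that:
\begin{enumerate}
\item $(Q_\nu T)^\nu=P_\nu T$ on $\ZZ^2$.
\item $Q_\nu$ and $\lambda^{-\nu}P_\nu$ are products of factors $\ell_j+\mathrm{constant}$ with $\ell_j(\nu)\neq0$.
\item The homogeneous parts of top degree satisfy $P_\nu^*/Q_\nu^*=\lambda^\nu\prod_j\ell_j^{\,e_j\ell_j(\nu)}$.
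\item The rational functions $\rho_\nu=P_\nu/(Q_\nu)^\nu$ satisfy $\rho_{\nu+\nu'}=\rho_\nu\cdot(\rho_{\nu'})^\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply the recurrence of $\varphi_j$ a total of $|\ell_j(\nu)|/h$ times, forwards or backwards according to the sign of $\ell_j(\nu)$. Multiply the resulting identities over all $j$, and normalize the constant factor.
\end{proof}

We say that $c\in\CC^\times$ is \emph{exceptional} for $T$ if
$$
c^{\nu_1}\in\lambda^\nu\cdot\QQ^\times\qquad\text{for some }\nu\in h\ZZ^2\text{ with }\nu_1>0.
$$
The exceptional numbers are dense in $\CC$, but the sizes of their conjugates are constrained. Fix automorphisms $\sigma_1,\sigma_2,\sigma_3$ of $\CC$ that extend the three embeddings of $K$.

\begin{lemma}\label{conj}
Given $T$, there are $C\in\RR$ and a unit vector $(p_1,p_2,p_3)\in\RR^3$ with $p_1+p_2+p_3=0$ such that
$$
\sum_{a=1}^3p_a\log|\sigma_a(c)|=C
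$$
for every $c$ which is exceptional for $T$.
\end{lemma}

\begin{proof}
Let $A,B\in\RR^3$ have coordinates $h^{-1}\log|\sigma_a(\lambda^{(h,0)})|$ and $h^{-1}\log|\sigma_a(\lambda^{(0,h)})|$. If $c^{\nu_1}=\lambda^\nu r$ with $r\in\QQ^\times$, then
$$
\log|\sigma_a(c)|=A_a+\frac{\nu_2}{\nu_1}B_a+\frac{\log|r|}{\nu_1}.
$$
So any unit vector orthogonal to $B$ and to $(1,1,1)$ will do.
\end{proof}

\section{A criterion for the absence of logarithms}\label{crit}

For $c,\alpha\in\CC$ consider the $\DD$-module
$$
\GG_{c,\alpha}=e^{cz}z^\alpha\,\CC((1/z))[\log z].
$$
An element is \emph{free of logarithms} if it has degree zero in $\log z$. These elements form a submodule.

\begin{lemma}\label{inj}
The $\DD$-module $\GG_{c,\alpha}$ is injective.
\end{lemma}

\begin{proof}
Every left ideal of $\DD$ is principal. So by Baer's criterion it is enough to show that every non-zero $L\in\DD$ acts surjectively. After conjugation by $e^{cz}z^\alpha$, we can write $L=z^m\sum_{i\geq0}z^{-i}L_i(\theta)$ with polynomials $L_i$ and $L_0\neq0$. The operator $L_0(\theta)$ is surjective on $z^l\CC[\log z]$ for every $l\in\ZZ$. It is bijective and preserves the degree in $\log z$ unless $L_0(l)=0$. Hence $Ly=y'$ can be solved order by order, and the degree in $\log z$ stays bounded.
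\end{proof}

\begin{proposition}\label{nolog}
Let $T$ be a term and let $c\in\CC^\times$ be non-exceptional for $T$. For every $\DD$-linear map $\Lambda:\DD f_T\to\GG_{c,\alpha}$, the element $\Lambda(f_T)$ is free of logarithms.
\end{proposition}

The rest of this section is devoted to the proof. Write $\GG=\GG_{c,\alpha}$, and filter it by $F^m=e^{cz}z^{\alpha-m}\CC[[1/z]][\log z]$. The subspaces of bounded degree in $\log z$ are complete for this filtration. We say that a linear operator on $\GG$ has \emph{order} $\leq m$ if it maps $F^i$ to $F^{i-m}$ for all $i$ and does not increase the degree in $\log z$. Thus $\theta-cz$ has order $\leq0$ and $\partial-c$ has order $\leq-1$. If an operator differs from a non-zero constant multiple of $z^m$ by an operator of order $\leq m-1$, then it has an inverse of order $\leq-m$. Since $c\neq0$, this applies to every polynomial of degree $m$ in $\theta$.

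By Lemma \ref{inj} we can extend $\Lambda$ to $\CC((z))$. For $H\in\CC[n,k]$ define
$$
\Phi(H)=\Lambda\Bigl(\sum_{n\geq0}\sum_kH(n,k)T(n,k)\frac{z^n}{n!}\Bigr).
$$
Then $\Phi(nH)=\theta\Phi(H)$, and we must show that $\Phi(1)$ is free of logarithms. A shift of $k$ does not change the inner sum, and the shift $n\mapsto n+1$ of the coefficients of $z^n/n!$ acts as $\partial$. So Lemma \ref{rec}(1) gives
\begin{equation}\label{basic}
\partial^{\nu_1}\Phi(Q_\nu H)=\Phi(P_\nu H^\nu)\qquad(\nu\in h\ZZ^2,\ \nu_1\geq0).
\end{equation}
Put $\delta_\nu=\max(\deg P_\nu,\deg Q_\nu)$.

\begin{lemma}\label{bounded}
The elements $\Phi(k^l)$ have bounded degree in $\log z$. After changing $\alpha$ by an integer, $\Phi(k^l)\in F^{-l}$ for all $l\geq0$.
\end{lemma}

\begin{proof}
By induction on $l$, it suffices to find $d,m\geq0$ and, for every $i\geq0$, a relation
$$
\sum_{l\leq d+i}A_{il}\,\Phi(k^l)=0
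$$
in which $A_{il}$ has order $\leq m+d+i-l$ and $A_{i,d+i}$ has an inverse of order $\leq-m$. We obtain it from (\ref{basic}) with $H=k^i$ and a suitable $\nu$.

Write $\ell_j=a_jn+b_jk$, and consider the rational linear form $e=\sum_{b_j\neq0}e_j\ell_j$. By Lemma \ref{rec}, $e(\nu)=\deg_kP_\nu-\deg_kQ_\nu$.

Suppose first that $e(\nu)=0$ for some $\nu\in h\ZZ^2$ with $\nu_1>0$. Let $d$ be the common degree of $P_\nu$ and $Q_\nu$ in $k$, and $m=\delta_\nu-d$. The bound on the order of $A_{il}$ holds because both sides of (\ref{basic}) involve polynomials of total degree at most $\delta_\nu+i$. Let $p(n)$ and $q(n)$ be the coefficients of $k^d$ in $P_\nu$ and $Q_\nu$. Then
$$
A_{i,d+i}=\partial^{\nu_1}q(\theta)-p(\theta),\qquad\max(\deg p,\deg q)=m.
$$
The leading coefficient of $q$ is in $\QQ^\times$ and that of $p$ is in $\lambda^\nu\QQ^\times$. Since $c$ is not exceptional, the terms in $z^m$ do not cancel, and $A_{i,d+i}$ has the required inverse.

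Otherwise $e=e_0n$ with $e_0\neq0$. Take $\nu=(0,h)$. Then $P_\nu$ and $Q_\nu$ have degree $\delta_\nu\geq1$, both in total and in $k$, and (\ref{basic}) reads
$$
\Phi\bigl(k^iQ_\nu-(k+h)^iP_\nu\bigr)=0.
$$
If the coefficients of $k^{\delta_\nu}$ in $P_\nu$ and $Q_\nu$ differ, we take $d=\delta_\nu$ and $m=0$. If they agree, Lemma \ref{rec}(3) gives
$$
P_\nu^*/Q_\nu^*=\prod_{b_j\neq0}\Bigl(1+\frac{a_jn}{b_jk}\Bigr)^{e_jb_jh}=1+he_0\frac nk+O\Bigl(\frac{n^2}{k^2}\Bigr).
$$
So the coefficient of $k^{\delta_\nu+i-1}$ in $k^iQ_\nu-(k+h)^iP_\nu$ has degree exactly one in $n$, and we take $d=\delta_\nu-1$ and $m=1$.
\end{proof}

Introduce the coordinates $\tau=k/n$ and $\hbar=1/n$, and let $R=\CC[\tau][[\hbar]]$. By Lemma \ref{bounded}, the formula
$$
\Phi(\tau^l\hbar^i)=\theta^{-l-i}\Phi(k^l)\in F^i
$$
extends $\Phi$ to an $\hbar$-adically continuous map on $R[1/\hbar]$, whose values have bounded degree in $\log z$. The shift $H\mapsto H^\nu$ is the automorphism of $R$ given by
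$$
\hbar\mapsto\frac{\hbar}{1+\nu_1\hbar},\qquad\tau\mapsto\frac{\tau+\nu_2\hbar}{1+\nu_1\hbar},
$$
and it is the identity modulo $\hbar$. Since $\partial\theta=(\theta+1)\partial$, multiplying $H$ by $n^{\pm1}$ applies $(\theta+\nu_1)^{\pm1}$ to both sides of (\ref{basic}). So by continuity (\ref{basic}) holds for all $H\in R[1/\hbar]$. Put $\tilde Q_\nu=\hbar^{\delta_\nu}Q_\nu$ and $\tilde P_\nu=(n+\nu_1)^{-\delta_\nu}P_\nu$. These are elements of $R$, and
\begin{equation}\label{basic2}
\partial^{\nu_1}\Phi(\tilde Q_\nu H)=\Phi(\tilde P_\nu H^\nu)\qquad(H\in R).
\end{equation}

Let $\ida\subseteq R$ be the ideal generated by $\hbar$ and by the elements $S_\nu=c^{\nu_1}\tilde Q_\nu-\tilde P_\nu$ for $\nu_1\geq0$. Let $Z\subseteq\CC$ be the set of common zeros of the polynomials $S_\nu\bmod\hbar$.

\begin{lemma}\label{local}
The set $Z$ is finite and contains no rational number. Moreover, $\Phi$ is $\ida$-adically continuous on $R$.
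\end{lemma}

\begin{proof}
Modulo $\hbar$, the element $S_\nu$ equals $(c^{\nu_1}Q_\nu^*-P_\nu^*)(1,\tau)$ if $P_\nu$ and $Q_\nu$ have the same degree. Otherwise only the summand of larger degree is present. Given $\tau_0\in\QQ$, take $\nu$ proportional to $(1,\tau_0)$ with $\nu_1>0$. By Lemma \ref{rec}(2), $Q_\nu^*(1,\tau_0)\in\QQ^\times$ and $P_\nu^*(1,\tau_0)\in\lambda^\nu\QQ^\times$. Since $c$ is not exceptional, $\tau_0\notin Z$. In particular $Z\neq\CC$, so $Z$ is finite.

For the second claim, rewrite (\ref{basic2}) as
$$
\Phi(S_\nu H)=\Phi\bigl(\tilde P_\nu(H^\nu-H)\bigr)-(\partial^{\nu_1}-c^{\nu_1})\Phi(\tilde Q_\nu H).
$$
If $H\in\ida^{m+1}$ then $H^\nu-H\in\hbar\,\ida^m$, and $\partial^{\nu_1}-c^{\nu_1}$ has order $\leq-1$. Therefore $\Phi(\ida^m)\subseteq F^i$ implies $\Phi(\ida^{m+2})\subseteq F^{i+1}$. Since $\Phi(R)\subseteq F^0$, we get $\Phi(\ida^{2i})\subseteq F^i$ for all $i$.
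\end{proof}

\begin{proof}[Proof of Proposition \ref{nolog}]
By Lemma \ref{local}, the map $\Phi$ and the relations (\ref{basic2}) extend to the $\ida$-adic completion of $R$, which is
$$
\prod_{\tau_0\in Z}\CC[[\tau-\tau_0,\hbar]].
$$
The shifts preserve each factor. So it is enough to fix $\tau_0\in Z$ and to prove that the values of $\Phi$ on the factor $R_0=\CC[[\tau-\tau_0,\hbar]]$ are free of logarithms.

As $\tau_0$ is not rational, $P_\nu^*$ and $Q_\nu^*$ do not vanish at $(1,\tau_0)$. Since $\tau_0\in Z$, they must have the same degree. So $\tilde Q_\nu$ and $\rho_\nu$ are units of $R_0$, and $\rho_\nu$ has constant term $c^{\nu_1}$. Define operators on $R_0$ by $A_\nu H=c^{-\nu_1}\rho_\nu H^\nu$. They commute by Lemma \ref{rec}(4), and (\ref{basic2}) becomes
\begin{equation}\label{inter}
\Phi(A_\nu H)=(\partial/c)^{\nu_1}\Phi(H).
\end{equation}

We now replace these difference equations by differential equations. Give $\tau-\tau_0$ weight one and $\hbar$ weight two. Then $A_\nu-1$ raises weights, so we can define
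$$
D_n=\frac1h\log A_{(h,0)},\qquad D_k=\frac1h\log A_{(0,h)}.
$$
In the identity $A_\nu^jH=H^{j\nu}A_\nu^j(1)$ every coefficient is a polynomial in $j$. Differentiating at $j=0$, we find
$$
D_n=\frac{\partial}{\partial n}+u,\qquad D_k=\frac{\partial}{\partial k}+v,
$$
with $u$ and $v$ in the maximal ideal of $R_0$. Let $L=\log(\partial/c)$, an operator of order $\leq-1$ on $\GG$. Taking logarithms in (\ref{inter}) gives
\begin{equation}\label{diff}
\Phi(D_kH)=0,\qquad\Phi(D_nH)=L\Phi(H).
\end{equation}

Since $D_n$ and $D_k$ commute, the form $u\,dn+v\,dk=(u+\tau v)\,dn+nv\,d\tau$ is closed. Write $u+\tau v=W+\beta\hbar+O(\hbar^2)$ with $W,\beta\in\CC[[\tau-\tau_0]]$. Closedness implies that $W'=v\bmod\hbar$ and that $\beta$ is constant. After subtracting $d(nW)+\beta\,dn/n$ we are left with a closed form which is regular in $\tau$ and $\hbar$. Hence there is $w\in R_0$ such that
$$
(u+\tau v)\,dn+nv\,d\tau=d(nW+w)+\beta\frac{dn}{n}.
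$$
We have $W(\tau_0)=W'(\tau_0)=0$. If $W$ were zero, then $u$ and $v$ would vanish modulo $\hbar$, so $\rho_\nu\equiv c^{\nu_1}$ modulo $\hbar$ for all $\nu$. This would give $Z=\CC$, contrary to Lemma \ref{local}. So $W=s^\mu$ for some $\mu\geq2$ and some generator $s$ of the maximal ideal of $\CC[[\tau-\tau_0]]$.

For $H\in R_0=\CC[[s,\hbar]]$ put
$$
\Psi(H)=\Phi\Bigl(\hbar\,e^{-w}\frac{ds}{d\tau}H\Bigr).
$$
In the coordinates $(n,\tau)$ we have
$$
D_k=\hbar\frac{\partial}{\partial\tau}+v,\qquad D_n+D_k\circ\tau=\frac{\partial}{\partial n}+\hbar+u+\tau v.
$$
Apply the first operator to $\hbar e^{-w}s^{j+1}$ and the second to $\hbar e^{-w}s^j\,ds/d\tau$. Then (\ref{diff}) gives, for all $j\geq0$,
$$
\Psi\bigl((j+1)\hbar s^j+\mu s^{j+\mu}\bigr)=0,\qquad L\Psi(s^j)=\Psi\bigl(s^{j+\mu}+\beta\hbar s^j\bigr).
$$
Therefore
$$
\theta L\,\Psi(s^j)=\Bigl(\beta-\frac{j+1}{\mu}\Bigr)\Psi(s^j).
$$

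Now $e^{-cz}\,\theta L\,e^{cz}$ is the sum of $z\,d/dz$ and of terms that lower the power of $z$. So an eigenvector of $\theta L$ with eigenvalue $\eta$ has a constant multiple of $e^{cz}z^\eta$ as its leading term, and every eigenspace has dimension at most one. The derivative with respect to $\log z$ is locally nilpotent and commutes with $\theta L$, so it kills every eigenspace. Thus $\Psi(s^j)$ is free of logarithms, and so is $\Psi(\hbar^is^j)=\theta^{-i}\Psi(s^j)$. By continuity the same holds for all values of $\Psi$, and hence for all values of $\Phi$ on $R_0$.
\end{proof}

\section{A transcendental $E$-function}\label{galois}

We first define the set $\mathcal U$. Let $\Omega\subseteq(\RR^3)^9$ be the set of $9$-tuples of points that lie on a common surface
\begin{equation}\label{surface}
\Bigl\{x\in\RR^3\ :\ x_a\neq c_a\text{ for all }a,\quad\sum_{a=1}^3p_a\log|x_a-c_a|=C\Bigr\},
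\end{equation}
for some $c_1,c_2,c_3\in\CC$, some $C\in\RR$ and some unit vector $p\in\RR^3$ with $p_1+p_2+p_3=0$.

\begin{lemma}\label{generic}
There is a dense open subset $\mathcal U\subseteq(\RR^3)^{20}$ such that every $(\gamma_1,\ldots,\gamma_{20})\in\mathcal U$ has the following properties:
\begin{enumerate}
\item The $\gamma_i$ are distinct, and no non-empty subset of them has sum zero.
\item For every permutation $\pi$, no nine of the twenty sums $\gamma_{\pi(1)}+\cdots+\gamma_{\pi(j)}$, $1\leq j\leq20$, form an element of $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\Omega$ is definable in the real exponential field, which is o-minimal by Wilkie's theorem \cite{wilkie}. So the usual properties of dimension apply \cite[Chapter 4]{dries}. Each set (\ref{surface}) has dimension at most two, because it meets every line parallel to the $a$-th axis in a finite set when $p_a\neq0$. These sets depend on $6+1+1=8$ real parameters. Hence $\dim\Omega\leq8+2\cdot9<27$. The closure of a definable set has the same dimension, so $\overline\Omega$ is nowhere dense.

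Given $\pi$ and nine distinct values of $j$, the corresponding sums define a surjective linear map $(\RR^3)^{20}\to(\RR^3)^9$. We obtain $\mathcal U$ by removing the inverse images of $\overline\Omega$ under these finitely many maps, together with the linear subspaces on which (1) fails.
\end{proof}

Fix $(\gamma_1,\ldots,\gamma_{20})\in K^{20}\cap\mathcal U$, and put $b_i=\gamma_{i+1}+\cdots+\gamma_{20}$ for $0\leq i\leq20$. Consider the system
\begin{equation}\label{system}
\theta y_0=b_0z\,y_0,\qquad\theta y_m=\Bigl(b_{\lceil m/2\rceil}z-\frac12\Bigr)y_m+y_{m-1}\quad(1\leq m\leq40).
\end{equation}
It has a power series solution $\mathbf y$, given by $y_0=e^{b_0z}$ and
$$
y_m=e^{bz}\Bigl(\theta+\frac12\Bigr)^{-1}\bigl(e^{-bz}y_{m-1}\bigr),\qquad b=b_{\lceil m/2\rceil}.
$$
Expanding the exponentials shows that $y_{40}=g$. The $E$-functions form a ring. This ring is stable under $(\theta+\frac12)^{-1}$, because the least common multiple of $1,3,\ldots,2n+1$ grows at most exponentially. So $g$ is an $E$-function.

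\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $g$ is algebraic over the differential field generated over $\CC(z)$ by finitely many $E$-functions $f_{T_1},\ldots,f_{T_r}$. Let $E$ be the Picard--Vessiot field of their minimal differential equations together with (\ref{system}), taken inside the field of meromorphic germs at an ordinary point. Let $G$ be its differential Galois group over $\CC(z)$ and $\lieg$ the Lie algebra of $G$. Then $\lieg$ acts on $E$ by $\CC(z)$-linear derivations that commute with $\partial$.

By Andr\'e's theorem \cite[Th\'eor\`eme 4.3]{andre}, the minimal equation of an $E$-function has a basis of formal solutions at infinity, each of which lies in some $\GG_{c,\alpha}$. The same is true of the triangular system (\ref{system}). We fix an embedding of $E$ in the field of formal solutions at infinity. Then each of our solution spaces decomposes as $V=\bigoplus_cV_c$, according to the exponential factor $e^{cz}$. The group $G$ contains the exponential torus and the formal monodromy \cite[Chapters 3 and 8]{ps}. This has two consequences:
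\begin{enumerate}
\item[(a)] $\lieg=\bigoplus_{\gamma\in\CC}\lieg_\gamma$, where $\lieg_\gamma$ maps $V_c$ to $V_{c+\gamma}$.
\item[(b)] The derivative $N$ with respect to $\log z$ belongs to $\lieg_0$, since $\exp(2\pi iN)$ is the unipotent part of the formal monodromy.
\end{enumerate}

Let $U$ be the solution space of (\ref{system}), and $U^m$ the $G$-stable subspace where $y_0=\cdots=y_{m-1}=0$. The quotient $\mathrm{gr}^m=U^m/U^{m+1}$ is a line with exponential factor $e^{b_{\lceil m/2\rceil}z}$. The operator $N$ and the elements of $\lieg_\gamma$ for $\gamma\neq0$ act as zero on these lines, so they induce maps $\mathrm{gr}^m\to\mathrm{gr}^{m+1}$. By (a) and Lemma \ref{generic}(1), the map induced by an element of $\lieg_{-\gamma_i}$ vanishes unless $m=2i-2$, and the map induced by $N$ vanishes for $m$ even. For $m=2i-1$ the map induced by $N$ is non-zero, as we see from the solution $y_m=z^{-1/2}e^{b_iz}$, $y_{m+1}=y_m\log z$ of the corresponding two equations.

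We claim that some $X_i\in\lieg_{-\gamma_i}$ induces a non-zero map $\mathrm{gr}^{2i-2}\to\mathrm{gr}^{2i-1}$. The image of $G$ in $\mathrm{GL}(U^{2i-2}/U^{2i})$ is triangular. If it contained no non-trivial unipotent element, it would be diagonalizable. There would then be a solution in $U^{2i-2}$ with $y_{2i-2}\neq0$ for which $\phi=y_{2i-1}/y_{2i-2}$ is $G$-invariant, and so rational. This function satisfies
$$
\theta\phi=-(\gamma_iz+\epsilon)\phi+1,
$$
where $\epsilon=\frac12$ if $i=1$ and $\epsilon=0$ otherwise. A rational solution of this equation has no pole in $\CC$ and vanishes at infinity. So it is zero, which is absurd. The image of $\lieg$ therefore contains a non-zero nilpotent triangular matrix. We take as $X_i$ the component in $\lieg_{-\gamma_i}$ of one of its preimages.

Now put
$$
Y_i=[N,X_i]\in\lieg_{-\gamma_i},\qquad Y=[Y_{20},[Y_{19},\ldots,[Y_2,Y_1]\ldots]]\in\lieg.
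$$
As an operator on $U$, $Y$ is a signed sum of words of length $40$ in $N$ and the $X_i$. Each word acts through the map $\mathrm{gr}^0\to\mathrm{gr}^{40}=U^{40}$ that it induces. By the previous two paragraphs, the only word that does not act as zero is $NX_{20}\,NX_{19}\cdots NX_1$, and it appears with coefficient one. Since $\mathbf y\notin U^1$, we conclude that $Y\mathbf y$ is a non-zero element of $U^{40}$. In other words, $Yg\neq0$.

A derivation that kills a field of characteristic zero also kills its algebraic elements. So $Yf_T\neq0$ for one of the terms $T=T_1,\ldots,T_r$. Let $V$ be the solution space of the minimal equation of $f_T$. Expanding the bracket, we find a permutation $\pi$ and $c_0\in\CC$ such that $Y_{\pi(20)}\cdots Y_{\pi(1)}$ is non-zero on $V_{c_0}$. Put
$$
c_j=c_0-\gamma_{\pi(1)}-\cdots-\gamma_{\pi(j)}.
$$
For each $j\geq1$ the map $[N,X_{\pi(j)}]:V_{c_{j-1}}\to V_{c_j}$ is non-zero. So $N$ is non-zero on $V_{c_{j-1}}$ or on $V_{c_j}$.

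Every formal solution in $\GG_{c,\alpha}$ of the minimal equation of $f_T$ defines a $\DD$-linear map $\DD f_T\to\GG_{c,\alpha}$. By Proposition \ref{nolog}, each of the ten pairs $\{c_1,c_2\},\ldots,\{c_{19},c_{20}\}$ therefore contains a number which is zero or exceptional for $T$. The $c_j$ are distinct by Lemma \ref{generic}(1), so at least nine of $c_1,\ldots,c_{20}$ are exceptional. By Lemma \ref{conj}, the corresponding nine sums $\gamma_{\pi(1)}+\cdots+\gamma_{\pi(j)}\in\RR^3$ lie on a surface (\ref{surface}), whose three complex parameters are the $\sigma_a(c_0)$. This contradicts Lemma \ref{generic}(2).
\end{proof}

\begin{remark}
The proof shows that $Y$ kills all solutions of the minimal equations of the $f_{T_i}$. So $g$ is transcendental even over the Picard--Vessiot field of any finite set of $E$-functions of the form $f_T$.
\end{remark}

\section{Examples}\label{examples}

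\subsection{The case of rational arguments}
Suppose that $T$ is built from factorials, Pochhammer symbols and powers of rational numbers, as for the series (\ref{fjseries}). Then every $\lambda^\nu$ is rational. Proposition \ref{nolog} says that a logarithm can accompany $e^{cz}$ only if some power of $c$ is rational. For instance, take $T=\binom nk^2\binom{n+k}k^2$, which gives the Ap\'ery numbers. There are no logarithms at $c=(1\pm\sqrt2)^4$, in agreement with the known asymptotic expansion of these numbers.

\subsection{The case of a product}\label{product}
Let
$$
B(z)=\sum_{m\geq0}\binom{2m}m^2\frac{z^m}{m!}={}_2F_2\Bigl(\frac12,\frac12;1,1;16z\Bigr).
$$
It is killed by $\theta^3-16z(\theta+\frac12)^2$. At infinity this operator has one formal solution with exponential factor $e^{16z}$. It has two more with trivial exponential factor, which begin with $z^{-1/2}$ and $z^{-1/2}\log z$.

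For $x,y\in\CC^\times$, the product $B(xz)B(yz)$ is $f_T$ with
$$
T=\binom nk\binom{2k}k^2\binom{2n-2k}{n-k}^2x^ky^{n-k},\qquad\lambda^\nu\in x^{\nu_2}y^{\nu_1-\nu_2}\QQ^\times.
$$
For general $x,y$, the products of formal solutions have logarithms at $c=0$, $16x$ and $16y$, and none at $16(x+y)$. The numbers $16x$ and $16y$ are exceptional, with $\nu$ proportional to $(1,1)$ and $(1,0)$ respectively. So the hypothesis on $c$ in Proposition \ref{nolog} cannot be dropped.

\section{A double sum which is not a single sum}\label{sums}

With three factors instead of two, the previous example has too many logarithms to come from a term.

\begin{proof}[Proof of Theorem \ref{double}]
The number $a(n)$ is a symmetric polynomial with integer coefficients in $\xi_1,\xi_2,\xi_3$, so it is an integer. With $B$ as in \ref{product},
$$
f(z):=\sum_{n\geq0}a(n)\frac{z^n}{n!}=B(\xi_1z)B(\xi_2z)B(\xi_3z).
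$$
The equation of $B$ is hypergeometric of type $(3,2)$. It is irreducible because $0$ and $\frac12$ are distinct modulo $\ZZ$, and it is not Kummer induced because $3$ and $2$ are coprime. Since $3-2$ is odd, its differential Galois group contains $\mathrm{SL}_3$ by \cite[Theorem 3.6]{katz}.

Let $M_a=\DD\,B(\xi_az)$. Its exponential factors correspond to the multiset $\{0,0,16\xi_a\}$. For $a\neq b$ we have $\xi_a\neq\pm\xi_b$, so $M_a$ is not a rank one twist of $M_b$ or of its dual. By the Goursat--Kolchin--Ribet criterion \cite[Proposition 1.8.2]{katz}, the Galois group of $M_1\oplus M_2\oplus M_3$ contains $\mathrm{SL}_3^3$. So $M_1\otimes M_2\otimes M_3$ is simple, and multiplication identifies it with $\DD f$. By multiplying formal solutions of the three factors we obtain, for each $a$, a $\DD$-linear map from $\DD f$ to some $\GG_{16\xi_a,\alpha}$ whose image is not free of logarithms.

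Suppose that $f=f_{T_1}+\cdots+f_{T_r}$. Then $\DD f$ is a simple subquotient of $\bigoplus_i\DD f_{T_i}$. So it is a quotient of a submodule $M\subseteq\DD f_T$, for one of the terms $T=T_i$. Compose the maps above with $M\to\DD f$, and extend them to $\DD f_T$ by Lemma \ref{inj}. None of the extensions sends $f_T$ to an element free of logarithms, since its whole image would then be free of logarithms. By Proposition \ref{nolog}, the numbers $16\xi_1,16\xi_2,16\xi_3$ are all exceptional for $T$.

Let $v_b=(\log|\sigma_a(\xi_b)|)_a\in\RR^3$. By Lemma \ref{conj} there is a non-zero $p$, orthogonal to $(1,1,1)$, such that $p\cdot v_1=p\cdot v_2=p\cdot v_3$. But $K/\QQ$ is cyclic and the $|\xi_a|$ are distinct, so the $v_b$ are the three cyclic shifts of a non-constant vector. Their differences span the plane orthogonal to $(1,1,1)$, which forces $p=0$. This is a contradiction.
\end{proof}

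\end{document}
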